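\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title[The three cubes theorem for discrete harmonic functions]{A note on the three cubes theorem for discrete harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the three cubes theorem of Guadie and Malinnikova for
discrete harmonic functions. The gradient estimate is combined with a lattice
version of an inequality of Bang, which moves smallness from a vertex to its
neighbor by the triangle inequality. The argument covers all radii and mesh
sizes at once, and gives explicit constants and an exponentially small error
term.
\end{abstract}
\maketitle

\section{Introduction}
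A bounded harmonic function that is small on one ball remains small on a larger
one. The three balls theorem makes this precise, see \cite{KM}, and it underlies
many stability results for elliptic equations, see \cite{ARRV}. On a lattice the
classical inequality fails, because a non-trivial discrete harmonic function may
vanish on a large cube. Guadie and Malinnikova \cite{GM} showed that it is
restored by adding an error term that tends to zero with the mesh size. They
extended the discrete Poisson kernel to a complex domain and interpolated it at
discretized Chebyshev nodes.

Several other approaches are now available. Inequalities for $L^2$-norms were
derived from absolute monotonicity in \cite{LM} and from Carleman estimates in
\cite{FRRS}. For the maximum norm on $\Z^2$, Buhovsky, Logunov, Malinnikova and
Sodin \cite{BLMS} obtained an exponentially small error, using the Poisson kernel
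and a discrete Remez inequality. The simplest proof that we know is due to
Bou-Rabee, Cooperman and Ganguly \cite[Appendix A]{BCG}, who follow Armstrong,
Kuusi and Smart \cite{AKS} and replace the Poisson kernel by bounds on higher
differences; see also \cite[Appendix A]{BR} and \cite[Section 3]{GGM}. The proofs
in \cite{GM,BLMS,BCG} have a common plan. One approximates by a polynomial,
estimates this polynomial outside the small cube, and selects its degree
according to the size of the data. The result holds for special radii and is
then iterated along a chain of cubes.

We keep the bounds on higher differences and dispense with all four of these
steps. In their place we use an idea that Bang \cite{Bang} introduced for
quasianalytic functions of one variable, see the exposition by Nazarov, Sodin and
Volberg \cite[\S2 and \S5.1]{NSV}: instead of the function, one follows the
largest of its normalized derivatives. Our observation is that this idea works
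directly on the lattice, one edge at a time, where it requires only the identity
$f(y)=f(x)+(f(y)-f(x))$.

We use the notation of \cite{GM}. Let $N$ be a positive integer, $h=N^{-1}$,
$Q_d=[-d,d]^n$, and $E^h=E\cap(h\Z)^n$ for $E\subset\R^n$. A function
$u:E^h\to\R$ is $h$-discrete harmonic in $E^h$ if
\[
2n\,u(x)=\sum_{j=1}^n\bigl(u(x+he_j)+u(x-he_j)\bigr)
\]
whenever $x$ and its $2n$ neighbors $x\pm he_j$ belong to $E^h$; here
$e_1,\dots,e_n$ is the standard basis. We prove the following.

\begin{theorem}\label{th:m}
Let $0<r<R<1$ and put
\[
s=\min(r,1-R),\qquad \alpha=\exp(-30n^2/s),\qquad \delta=\exp(-\alpha s).
\]
For every $N\ge1$ and every $h$-discrete harmonic function $u$ in $Q_1^h$ such
that $|u|\le\varepsilon$ on $Q_r^h$ and $|u|\le M$ on $Q_1^h$, we have
\[
\max_{Q_R^h}|u|\le e\bigl(\varepsilon^\alpha M^{1-\alpha}+\delta^{N}M\bigr).
\]
\end{theorem}

Since $\delta^N\le\delta^{\sqrt N}$, this contains \cite[Theorem 1]{GM}. As
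mentioned above, the exponential form of the error is already known; our
contribution is the proof.

Section 2 shows how Bang's argument works for classical harmonic functions. It
serves only as a model. The complete proof of Theorem \ref{th:m} is in Section 3
and relies on no outside result. In the last section we discuss the size of the
error term and the scope of the method.

\section{Continuous case}
The next statement is classical, and the proof is Bang's differential inequality
\cite[\S5.1]{NSV} applied along a radius.

\begin{proposition}
Let $0<r<R<1$, $d=\min(r,1-R)$ and $\alpha=\exp(-8n/d)$. If $u$ is harmonic in the
unit ball of $\R^n$, $|u|\le M$ there, and $|u(x)|\le\varepsilon$ for $|x|\le r$,
then $|u(x)|\le e\,\varepsilon^\alpha M^{1-\alpha}$ for $|x|\le R$.
\end{proposition}

\begin{proof}
We may assume that $0<\varepsilon<M$. Fix a unit vector $\xi$ and let
$f(t)=u(t\xi)$, $0\le t\le R$. If a harmonic function is bounded by $A$ in a ball
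of radius $\ell$, its gradient at the center is at most $nA/\ell$. Using this $k$
times with $\ell=d/k$, we get $|f^{(k)}(t)|\le(nk/d)^kM$, and the same bound with
$\varepsilon$ in place of $M$ at $t=0$. Thus, for $\rho=d/(8n)$, the functions
$b_k=\rho^k|f^{(k)}|/(eM\,k!)$ satisfy $b_k\le e^{-k-1}$ and
$b_k(0)\le\varepsilon/M$. Let
\[
B=\max(\varepsilon/M,b_0,b_1,\dots),\qquad L=-\log B.
\]
Only finitely many $b_k$ contribute to the maximum, so $B$ and $L$ are Lipschitz.
At almost every point either $B'=0$, or $B=b_k$ and $B'=b_k'$ for some $k$. In the
second case $b_k\le e^{-k-1}$ forces $k+1\le L$, and so
\[
|B'|\le\frac{k+1}{\rho}\,b_{k+1}\le\frac{L}{\rho}\,B.
\]
Therefore $|L'|\le L/\rho$ almost everywhere and
$L(t)\ge e^{-1/\rho}L(0)=\alpha L(0)$. It follows that
$b_0(t)\le B(0)^\alpha=(\varepsilon/M)^\alpha$.
\end{proof}

On the lattice only about $N$ differences are at our disposal. We will stop the
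sequence $b_k$ there, and this is the source of the error term.

\section{Discrete case}
We rescale the lattice to $\Z^n$ and say ``harmonic'' for $1$-discrete harmonic.
For real $d\ge0$ let $\Lambda_d(x)=(x+Q_d)\cap\Z^n$ and $\Lambda_d=\Lambda_d(0)$.
For $v\in\{\pm e_1,\dots,\pm e_n\}$ put $D_vu(x)=u(x+v)-u(x)$, and define
\[
|\nabla^0u(x)|=|u(x)|,\qquad
|\nabla^ku(x)|=\max_{v_1,\dots,v_k}|D_{v_1}\cdots D_{v_k}u(x)|.
\]

The first two lemmas are standard, and we include their proofs for completeness.
The gradient estimate is classical, see \cite{H}. We prove it by odd reflection
and a quadratic barrier, as in \cite{Br} and \cite[Section 3.4]{GT}.

\begin{lemma}\label{l:grad}
Let $\ell\ge1$ be an integer. If $u$ is harmonic in $\Lambda_\ell(x)$ and
$|u|\le M$ there, then $|D_vu(x)|\le 2nM/\ell$ for every $v$.
\end{lemma}

\begin{proof}
By symmetry it suffices to take $x=0$ and bound $u(e_1)-u(0)$ from above. Write
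$y^*=(1-y_1,y_2,\dots,y_n)$. The functions
\[
g(y)=u(y)-u(y^*),\qquad w(y)=\frac{2M}{\ell^2}\bigl(|y|^2+ny_1(\ell-y_1)\bigr)
\]
are harmonic in $\Lambda_\ell\cap\{y_1\ge0\}$, where $g\le2M$ and
$w\ge2M|y|^2/\ell^2$. Suppose that the maximum $\mu$ of $g-w$ over
$H=\Lambda_\ell\cap\{y_1\ge1\}$ is positive, and take a maximum point $z$ with the
largest $z_1$. Then $|z|<\ell$, so $g-w$ has the mean value property at $z$. As
$g-w<\mu$ at $z+e_1$, we have $g-w>\mu$ at another neighbor of $z$. That neighbor
is outside $H$, so $z_1=1$ and the neighbor is $z^*$. But
$g(z^*)=-g(z)<0\le w(z^*)$, a contradiction. Hence
$u(e_1)-u(0)=g(e_1)\le w(e_1)\le2nM/\ell$.
\end{proof}

\begin{lemma}\label{l:high}
Let $d>0$ and $\rho=d/(30n)$. If $u$ is harmonic in $\Lambda_d(x)$ and $|u|\le M$
there, then
\[
\frac{\rho^k}{k!}\,|\nabla^ku(x)|\le e^{-k}M\quad\text{for all integers }0\le k\le d.
\]
\end{lemma}

\begin{proof}
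The case $k=0$ is trivial. For $k\ge1$ let $\ell=\lfloor d/k\rfloor\ge d/(2k)$. If
$j\ge1$ and $f$ is harmonic and bounded by $A$ in $\Lambda_{j\ell}(x)$, then $D_vf$
is harmonic in $\Lambda_{(j-1)\ell}(x)$ and, by Lemma \ref{l:grad}, bounded there
by $2nA/\ell$. Taking $j=k,\dots,1$ and using $k^k\le e^kk!$, we obtain
\[
|\nabla^ku(x)|\le(2n/\ell)^kM\le(4nk/d)^kM\le k!\,(4ne/d)^kM.
\]
It remains to note that $4e^2<30$.
\end{proof}

Now let $u$ be as in Theorem \ref{th:m}, with $M>0$. After rescaling, $u$ is
harmonic in $\Lambda_N$, $|u|\le M$ on $\Lambda_N$ and $|u|\le\varepsilon$ on
$\Lambda_{rN}$. Put $d=sN$, $\rho=d/(30n)$ and
\[
b_k(x)=\frac{\rho^k\,|\nabla^ku(x)|}{eM\,k!},\qquad x\in\Lambda_{RN},\quad 0\le k\le d.
\]
By the choice of $s$ we have $\Lambda_d(x)\subset\Lambda_N$ for these $x$, and
$\Lambda_d\subset\Lambda_{rN}$. So Lemma \ref{l:high} gives
\begin{equation}\label{eq:b}
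b_k(x)\le e^{-k-1},\qquad b_k(0)\le\varepsilon/M.
\end{equation}
We define the truncated Bang norm $B$ and the function $L$ by
\[
B(x)=\max\bigl(e^{-d},b_0(x),\dots,b_{\lfloor d\rfloor}(x)\bigr),\qquad L(x)=-\log B(x).
\]
Then $0<L\le d$. The main point is that $L$ satisfies a Harnack type inequality.

\begin{lemma}\label{l:step}
If $x,y\in\Lambda_{RN}$ are neighbors, then $L(x)\le(1+1/\rho)L(y)$.
\end{lemma}

\begin{proof}
This is clear if $L(y)=d$. Otherwise $B(y)=b_k(y)$ for some $k$, and \eqref{eq:b}
shows that $k+1\le L(y)<d$; in particular $b_{k+1}$ is defined. The identity
$f(y)=f(x)+D_{y-x}f(x)$, applied to the $k$-th differences of $u$, gives
$|\nabla^ku(y)|\le|\nabla^ku(x)|+|\nabla^{k+1}u(x)|$. Therefore
\[
B(y)=b_k(y)\le b_k(x)+\frac{k+1}{\rho}\,b_{k+1}(x)
\le\Bigl(1+\frac{L(y)}{\rho}\Bigr)B(x)\le e^{L(y)/\rho}B(x).
\]
Taking logarithms, we get the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:m}]
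Any $x\in\Lambda_{RN}$ is joined to the origin by a lattice path in $\Lambda_{RN}$
with at most $nN$ edges. By Lemma \ref{l:step},
\[
L(0)\le(1+1/\rho)^{nN}L(x)\le e^{nN/\rho}L(x)=L(x)/\alpha.
\]
Thus $B(x)\le B(0)^\alpha$. Since $B(0)\le\max(\varepsilon/M,e^{-sN})$ by
\eqref{eq:b}, we conclude that
\[
|u(x)|=eM\,b_0(x)\le eM\,B(0)^\alpha
\le e\max\bigl(\varepsilon^\alpha M^{1-\alpha},\ \delta^NM\bigr).\qedhere
\]
\end{proof}

The shape of the path played no role. Hence the version for general domains,
\cite[Corollary 1]{GM}, follows from the same proof.

\begin{corollary}
Let $\Omega\subset\R^n$ be open and connected, let $O\subset\Omega$ be open and
non-empty, and let $K\subset\Omega$ be compact. There are $\alpha,\delta\in(0,1)$
and $N_0$ with the following property. If $N>N_0$, $u$ is $h$-discrete harmonic in
$\Omega^h$, $|u|\le\varepsilon$ on $O^h$ and $|u|\le M$ on $\Omega^h$, then
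$|u|\le e(\varepsilon^\alpha M^{1-\alpha}+\delta^NM)$ on $K^h$.
\end{corollary}

\begin{proof}
Choose a connected finite union $U\supset K$ of open coordinate cubes with closures
in $\Omega$, such that one of the cubes, $U_0$, has its closure in $O$. Take $s>0$
with $U+Q_s\subset\Omega$ and $U_0+Q_s\subset O$. For large $N$, each of the cubes
and each non-empty intersection of two of them contains a lattice point. So every
point of $K^h$ is joined to a point of $U_0^h$ by a lattice path in $U^h$ with at
most $AN$ edges, where $A>0$ does not depend on $N$. The argument above, applied
along this path, gives the estimate with $\alpha=\exp(-30nA/s)$ and
$\delta=\exp(-\alpha s)$.
\end{proof}

\section{Concluding remarks}
For $n\ge2$ the error term cannot decay faster than exponentially, as was pointed
out in \cite[Section 4]{GM}. One can check this with the extension procedure
described there. Let $m=\lfloor rN\rfloor$, with $N$ so large that
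$1\le m\le RN-1$. In the strip $|x_1|\le m$ of $\Z^2$ set $u=0$ for $x_2\le m$ and
on the two sides $x_1=\pm m$, except that $u(m,m+1)=1$. The mean value property
determines $u$ in the rest of the strip row by row, with $|u|\le7^{|x_2|}$, and
then outside the strip column by column, with $|u|\le7^{2|x_1|+|x_2|}$. We regard
$u$ as a harmonic function on $\Z^n$ that depends on two variables only. It
vanishes on $\Lambda_{rN}$, equals $1$ at a point of $\Lambda_{RN}$, and is at most
$7^{3N}$ in absolute value on $\Lambda_N$. So $\delta^N$ in Theorem \ref{th:m}
cannot be replaced by $o(7^{-3N})$.

The equation entered the proof only through the gradient estimate and the fact
that differences of solutions are solutions. We have not tried to optimize the
exponent $\alpha$. Note also that the second bound in \eqref{eq:b} uses the
smallness of $u$ on a whole cube, as assumed in \cite{GM}. The theorems in
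\cite{BLMS,BCG} require smallness only on a portion of a square, and our argument
does not give that refinement.

\end{document}
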